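\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ff}{\mathcal F}
\newcommand{\fuse}{\sim}
\newcommand{\nm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Fusible numbers and rich intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erickson, Nivasch, and Xu showed that the fusible numbers have order type
$\eps_0$ and that their gaps beyond $n$ are at most $1/F_{\eps_0}(n-7)$. They
deduced that three simple statements about these numbers are unprovable in Peano
Arithmetic. We give short, self-contained proofs of these results, with $7$
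lowered to $5$. The main step is one lemma about translating an interval by $1$.
It replaces both the transfinite construction of the tame fusible numbers and
the system of ordinal recurrences for their gaps.
\end{abstract}

\maketitle

\section{Introduction}

A fuse takes one hour to burn from end to end, at an unknown and varying speed.
If we light one end at time $a$ and the other at time $b$, where $|a-b|<1$, then
the two flames meet at time
\[
a\fuse b=(a+b+1)/2 .
\]
The \emph{fusible numbers} are the times that can be marked by chaining such
fuses. They form the least set $\ff\subset\R$ that contains $0$ and contains
$a\fuse b$ for all $a,b\in\ff$ with $|a-b|<1$. For instance,
$0\fuse(0\fuse 0)=3/4$ solves the familiar puzzle of timing 45 minutes with two
fuses. An expression of this kind, in which the two operands of every $\fuse$
differ by less than $1$, is a \emph{representation} of its value. We regard it
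as a binary tree, whose \emph{height} is the largest depth of a leaf.

Along with $\ff$, Erickson~\cite{Eri} introduced the recursive algorithm
\begin{equation}\label{eq_M}
M(x)=\begin{cases}-x,&x<0;\\ M(x-M(x-1))/2,&x\ge0.\end{cases}
\end{equation}

\subsection{Our results}

We give simpler proofs of the three theorems of Erickson, Nivasch, and
Xu~\cite{ENX}.

\begin{thm}\label{thm_eps0}
$\ff$ is a well-ordered subset of $\R$, and its order type is $\eps_0$.
\end{thm}

\begin{thm}\label{thm_fast}
Let $g(n)$ be the largest distance between consecutive elements of
$\ff\cap[n,\infty)$. Then $g(n)^{-1}\ge 2^{F_{\eps_0}(n-5)}$ for every integer
$n\ge6$.
\end{thm}

Here $F_{\eps_0}$ is the fast-growing function of Section~\ref{sec_fgh}, defined
exactly as in~\cite{ENX}. Since $g(n)\le g(n-2)$, Theorem~\ref{thm_fast} contains
the bound $g(n)^{-1}\ge F_{\eps_0}(n-7)$ for $n\ge 8$ stated there.

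\begin{thm}\label{thm_PA}
Algorithm $M$ terminates on every real input. The following statements are true,
and none of them is provable in Peano Arithmetic \textup{(PA)}:
\begin{enumerate}
\item For each $n\in\N$, the fusible numbers greater than $n$ have a minimum.
\item Each fusible number has a representation of maximum height.
\item $M(n)$ terminates for each $n\in\N$.
\end{enumerate}
\end{thm}

\paragraph{\bf Earlier proofs}
The hardest of these results is the bound on the gaps, and the only earlier proof
we know of is in~\cite[Section~4]{ENX}. That proof builds a subset of ``tame''
fusible numbers by transfinite recursion and indexes it by ordinals. It then
determines the gaps exactly, through two mutually recursive functions with twelve
defining cases. Finally, it estimates these functions by means of the Bachmann
property, and makes a further argument to pass from the gap at $n$ to all later
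gaps.

We never compute a gap or the ordinal position of a point. Instead we define what
it means for an interval to be \emph{$\alpha$-rich}, a property that only gets
weaker as $\alpha$ decreases. One induction (Lemma~\ref{lem_jump}) shows that
translation by $1$ exponentiates richness, and proves along the way that $M$
terminates. A second induction (Lemma~\ref{lem_hardy}) converts richness into a
bound on $M$ that holds on a whole interval at once.

For Theorem~\ref{thm_eps0}, the known proofs of the upper bound follow one of two
routes. The first shows that $\ff$ is well-ordered, then that it is closed, and
then bounds its type~\cite[Sections~2 and~5]{ENX}. The second quotes Kruskal's
theorem together with the maximal order type of binary trees
(see~\cite[Section~5.1]{ENX} and~\cite{BNP}). Our proof of
Theorem~\ref{thm_eps0} consists of Lemmas~\ref{lem_lower} and~\ref{lem_upper}. It
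obtains well-orderedness and the upper bound from the same induction, and needs
neither closedness, nor tame numbers, nor tree embeddings.

\medskip
\paragraph{\bf Organization of this paper}
Sections~\ref{sec_basic} and~\ref{sec_ord} fix notation for intervals and
ordinals. Section~\ref{sec_lower} contains the lower bound on the order type and
the proof of Theorem~\ref{thm_fast}. Section~\ref{sec_upper} completes
Theorem~\ref{thm_eps0}, and Section~\ref{sec_PA} derives Theorem~\ref{thm_PA}. We
quote just two results, both classical: Carruth's bounds for unions and sumsets
(for Theorem~\ref{thm_eps0}), and the bound on the provably total functions of PA
(for Theorem~\ref{thm_PA}).

Several ideas are borrowed. Filling an interval with shrinking copies of its left
neighbor goes back to Erickson~\cite{Eri} and Xu~\cite{Xu}, and the tree surgery
in Section~\ref{sec_PA} is also from~\cite{Xu}. From~\cite{ENX} we take the
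repeated natural products in Lemma~\ref{lem_upper}, the plan of comparing $M$ with
the Hardy functions a few units further to the right, and the statement of
Lemma~\ref{lem_diverge}. The passage from $\gamma$ to $\gamma+\omega^\alpha$ in
Lemma~\ref{lem_jump} is modeled on Gentzen's proof of transfinite induction below
$\eps_0$~\cite{Gen}. Using a norm in place of fundamental sequences follows
Buchholz, Cichon, and Weiermann~\cite{BCW}.

\section{Basic results}\label{sec_basic}

\begin{obs}\label{obs_fuse}
If $a\le b<a+1$ then $b<a\fuse b<a+1$, so $\ff\subset[0,\infty)$. Also
$a+1=(a\fuse a)\fuse(a\fuse a)$, so $\ff+1\subset\ff$ and
$\N=\{0,1,2,\ldots\}\subset\ff$.
\end{obs}

Given an interval $I=[a,b)$ of length $|I|=b-a>0$, let
\[
I_j=\bigl[\,b-2^{1-j}|I|,\ b-2^{-j}|I|\,\bigr)\qquad\text{for }j\in\N .
\]
Thus $|I_j|=2^{-j}|I|$. The interval $I_0$ lies immediately to the left of $I$.
The intervals $I_1,I_2,\ldots$ partition $I$, and we call them the \emph{pieces}
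of $I$.

\begin{obs}\label{obs_pieces}
For $j\ge1$, the map $x\mapsto 2x-b$ takes $I_j$ onto $I_{j-1}$, and $(I_j)_0$ is
the right half of $I_{j-1}$. The pieces of the right half of $I$ are
$I_2,I_3,\ldots$.
\end{obs}

We write $\ff_{<t}=\ff\cap(-\infty,t)$. When this set is well-ordered, $\ord(t)$
denotes its order type.

\section{Background on ordinals}\label{sec_ord}

Let $\tau_0=1$ and $\tau_{n+1}=\omega^{\tau_n}$, so that $\eps_0=\sup_n\tau_n$.
An ordinal $0<\alpha<\eps_0$ has a Cantor normal form (CNF)
$\alpha=\omega^{\beta_1}+\cdots+\omega^{\beta_r}$ with
$\alpha>\beta_1\ge\cdots\ge\beta_r$. We define the \emph{norm} by
\[
\nm0=0,\qquad \nm\alpha=r+\max_i\nm{\beta_i}.
\]
For example, $\nm n=n$ and $\nm{\tau_n}=n+1$.

\subsection{Natural sum and product}

The natural sum $\oplus$ and natural product $\otimes$ add and multiply normal
forms as polynomials in $\omega$, with exponents added by $\oplus$. Hence the
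ordinals below $\omega^\gamma$ are closed under $\oplus$, and those below
$\omega^{\omega^\gamma}$ are closed under both operations. Carruth~\cite{Car}
(see also~\cite{dJP}) proved that if $A,B\subset\R$ are well-ordered with types
$\alpha,\beta$, then $A\cup B$ and $A+B$ are well-ordered, with types at most
$\alpha\oplus\beta$ and $\alpha\otimes\beta$ respectively. This gives the
following.

\begin{obs}\label{obs_carruth}
If $A\subset\R$ is well-ordered with type less than $\omega^{\omega^\gamma}$,
then so is $A^*=\{0\}\cup A\cup\{a\fuse b:a,b\in A\}$.
\end{obs}

\subsection{The fast-growing hierarchy}\label{sec_fgh}

Let $0<\alpha<\eps_0$ and $k\ge 1$. Split off the last term of the CNF, writing
$\alpha=\gamma+\omega^\beta$, and put
\[
[\alpha]_k=\begin{cases}
\gamma,&\beta=0;\\
\gamma+\omega^{\beta'}k,&\beta=\beta'+1;\\
\gamma+\omega^{[\beta]_k},&\beta\text{ a limit}.
\end{cases}
\]
The fast-growing functions $F_\alpha$ and the Hardy functions $H_\alpha$ are
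given by
\begin{align*}
F_0(k)&=k+1,& F_{\alpha+1}(k)&=F_\alpha^{(k)}(k),&
F_\lambda(k)&=F_{[\lambda]_k}(k),\\
H_0(k)&=k,& H_{\alpha+1}(k)&=H_\alpha(k+1),&
H_\lambda(k)&=H_{[\lambda]_k}(k),
\end{align*}
where $\lambda<\eps_0$ is a limit and $f^{(k)}$ is the $k$th iterate of $f$. One
sets $F_{\eps_0}(n)=F_{\tau_n}(n)$.

If the CNF of $\gamma+\delta$ is the concatenation of those of $\gamma$ and
$\delta$, then $H_{\gamma+\delta}=H_\gamma\circ H_\delta$, by induction on
$\delta$. So $H_{\omega^\alpha k}=H_{\omega^\alpha}^{(k)}$, and induction on
$\alpha$ gives the standard identity $H_{\omega^\alpha}=F_\alpha$. In particular,
\begin{equation}\label{eq_FH}
F_{\eps_0}(n)=H_{\tau_{n+1}}(n).
\end{equation}
The only other fact we need is that a step in the computation of $H_\alpha(k)$ at
most doubles $\nm\alpha+k$.

\begin{lem}\label{lem_step}
Let $0<\alpha<\eps_0$, $k\ge1$, and $s=\nm\alpha+k$. Then
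$H_\alpha(k)=H_{\alpha'}(k')$ for some $\alpha'<\alpha$ and $k'\ge1$ with
$\nm{\alpha'}<s$ and $\nm{\alpha'}+k'\le2s$.
\end{lem}

\begin{proof}
Take $\alpha'=[\alpha]_k$, and take $k'=k+1$ or $k'=k$ according to whether
$\alpha$ is a successor or a limit. We have $\nm{[\alpha]_k}\le\nm\alpha+k-1$.
Indeed, the first case in the definition of $[\alpha]_k$ deletes a term. The
second adds $k-1$ to the number of terms, and $\nm{\beta'}\le\nm\beta$. The third
keeps the number of terms and, by induction, raises the norm of one exponent by at
most $k-1$. Hence $\nm{\alpha'}<s$ and $\nm{\alpha'}+k'\le s+k\le 2s$.
\end{proof}

\section{Lower bounds: Rich intervals}\label{sec_lower}

We first bound the order type. The next lemma uses the well-orderedness of $\ff$,
which is proved in Section~\ref{sec_upper} independently of this section.

\begin{lem}\label{lem_lower}
If $a\in\ff$ and $t<a+1$, then $\ff\cap(t,a+1)$ has order type at least
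$\omega^{\ord(a)}$.
\end{lem}

\begin{proof}
We use induction on $a\in\ff$. The map $y\mapsto a\fuse y$ sends
$\ff\cap(a-1,a+1)$ into itself and halves the distance to $a+1$. Iterating it on
$a$ shows that $\ff\cap(t,a+1)$ is nonempty, which settles the case $a=0$.

Let $a>0$. The set $\ff\cap[a-1,a)$ contains an integer. Let $b$ be any element
of this set, and let $I=[b+1,a+1)$. The interior of $I_0$ lies in $(a-1,a+1)$,
and by induction it contains a subset of $\ff$ of type $\omega^{\ord(b)}$. Our
map copies this subset into $I_1$, then into $I_2$, and so on. All but finitely
many of these pieces lie above $t$, so $\ff\cap(t,a+1)$ has type at least
$\omega^{\ord(b)+1}$. The supremum over $b$ of these ordinals is
$\omega^{\ord(a)}$.
\end{proof}

Thus $\ord(n+1)\ge\omega^{\ord(n)}$ for $n\in\N$. It follows that
$\ord(n+1)\ge\tau_n$, so $\ff$ has type at least $\eps_0$.

\subsection{Rich intervals}

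To bound the gaps, we run the same copying argument on the graph of $M$, and we
record how early each ordinal appears among the pieces. Any assertion about the
value of $M(x)$ includes the assertion that $M(x)$ terminates. All ordinals in the
rest of this section are below $\eps_0$.

\begin{defi}
The relation ``$I=[a,b)$ is \emph{$\alpha$-rich}'' is the least relation closed
under the following two rules.
\begin{enumerate}
\item[(R1)] If $M(x)=b-x$ for all $x\in I$, then $I$ is $0$-rich.
\item[(R2)] Suppose that for every $j\ge1$ the piece $I_j$ is $0$-rich, and is
also $\beta$-rich for all $\beta<\alpha$ with $\nm\beta<j$. Then $I$ is
$\alpha$-rich.
\end{enumerate}
\end{defi}

For $\alpha>0$, an interval can be $\alpha$-rich only by rule (R2).

\begin{obs}\label{obs_rich}
Let $I=[a,b)$ be $\alpha$-rich. Then:
\begin{enumerate}
\item[(a)] $I$ is $\beta$-rich for every $\beta\le\alpha$.
\item[(b)] The right half of $I$ is $\alpha$-rich.
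\item[(c)] $0<M(x)\le b-x$ for all $x\in I$.
\item[(d)] If $\varphi$ is an affine map of slope $1/2$ with
$M(\varphi(x))=M(x)/2$ for all $x\in I$, then $\varphi(I)$ is $\alpha$-rich.
\end{enumerate}
\end{obs}

Indeed, (a) and (b) follow by applying the same rule that was applied to $I$.
Items (c) and (d) are clear under (R1), and under (R2) they pass from the pieces
to $I$, so they follow by induction on the derivation.

\begin{lem}[Translation lemma]\label{lem_jump}
Suppose that $I=[a,b)\subset[-1,\infty)$ is $\alpha$-rich and that $I_0+1$ is
$\gamma$-rich. Then $I+1$ is $(\gamma+\omega^\alpha)$-rich, and
$M(x+1)\le M(x)/2$ for all $x\in I$.
\end{lem}

\begin{proof}
We use induction on the derivation of ``$I$ is $\alpha$-rich'', for all $\gamma$
at once.

Suppose the last rule is (R1), so that $\alpha=0$. For $x\in I$,
recursion~\eqref{eq_M} reads
\[
M(x+1)=M\bigl((2x-b)+1\bigr)/2 .
\]
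By Observation~\ref{obs_pieces}, the graph of $M$ over $I_j+1$ is therefore a
half-size copy of its graph over $I_{j-1}+1$, for each $j\ge1$. By~(d), every
$I_j+1$ is $\gamma$-rich. So $I+1$ is $(\gamma+1)$-rich, by (a) and (R2). For
$x\in I_j$ with $j\ge1$, item~(c) gives
\[
M(x+1)\le b-2^{-j}|I|-x\le(b-x)/2=M(x)/2 .
\]

Now suppose the last rule is (R2). Let $j\ge1$, and let either $\beta=0$, or
$\beta<\alpha$ and $\nm\beta<j$. Since $(I_j)_0$ is the right half of $I_{j-1}$,
item~(b) and the induction hypothesis for $I_j$ show that, for every $\xi$,
\begin{equation}\label{eq_next}
I_{j-1}+1\text{ is $\xi$-rich}\quad\Longrightarrow\quad
I_j+1\text{ is $(\xi+\omega^\beta)$-rich}.
\end{equation}
Taking $\beta=0$ and using (a), we find successively that all the intervals
$I_j+1$ are $\gamma$-rich. The induction hypothesis then also gives
$M(x+1)\le M(x)/2$ on every piece of $I$.

It remains to show that $I_j+1$ is $\delta$-rich whenever
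$\gamma<\delta<\gamma+\omega^\alpha$ and $\nm\delta<j$. Write
\[
\delta=\gamma+\omega^{\beta_1}+\cdots+\omega^{\beta_r},\qquad
\alpha>\beta_1\ge\cdots\ge\beta_r .
\]
These $r$ powers are the last $r$ terms of the CNF of $\delta$. Hence
$r+\nm{\beta_i}\le\nm\delta$, and so $\nm{\beta_i}<j-r$ for each $i$. Start from
the $\gamma$-rich interval $I_{j-r}+1$ and apply~\eqref{eq_next} $r$ times, with
$\beta=\beta_1,\ldots,\beta_r$ in turn. This shows that $I_j+1$ is $\delta$-rich.
\end{proof}

\begin{cor}\label{cor_rich}
For every $n\in\N$ the interval $[n,n+1)$ is $\tau_n$-rich. Algorithm $M$
terminates on all reals, and
\begin{equation}\label{eq_half}
0<M(x)\le1\quad\text{and}\quad M(x+1)\le M(x)/2\qquad\text{for all }x\ge-1 .
\end{equation}
\end{cor}

\begin{proof}
The interval $[-1,0)$ is $0$-rich by (R1). For $I=[n-1,n)$ we have $I_0+1=I$, so
Lemma~\ref{lem_jump} applies with $\gamma=0$ for $n=0,1,2,\ldots$ in turn.
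Termination and the bounds $0<M(x)\le1$ follow from (c).
\end{proof}

\begin{lem}\label{lem_fusible}
For every $x$, the number $x+M(x)$ is fusible.
\end{lem}

\begin{proof}
We use induction on the depth of the recursion. For $x<0$ the number is $0$. For
$x\ge0$ let $y=x-M(x-1)$. By induction, $p=x-1+M(x-1)$ and $q=y+M(y)=y+2M(x)$ are
fusible. We have $p\fuse q=x+M(x)$, and $q-p=1-2\bigl(M(x-1)-M(x)\bigr)$ lies in
$(-1,1)$ by~\eqref{eq_half}.
\end{proof}

\subsection{Growth rate}

The \emph{walk} from $x\ge0$ is the decreasing sequence given by $x_0=x$, and
$x_{i+1}=x_i-M(x_i)$ as long as $x_i\ge0$. By~\eqref{eq_half} its steps have
length at most $1/2$. By~\eqref{eq_M},
\begin{equation}\label{eq_walk}
M(x+1)=2^{-i}M(x_i+1)\le 2^{-i}.
\end{equation}
Since $M(x+1)>0$, the walk is finite, and so it ends at a negative number. A walk
from $x\ge n$ has at least $2n$ steps. Therefore
\begin{equation}\label{eq_crude}
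M\le4^{-n}\quad\text{on }[n+1,\infty),\qquad\text{for }n\in\N .
\end{equation}
Counting steps also gives a local estimate.

\begin{lem}\label{lem_cube}
Let $I\subset[0,\infty)$ be $\alpha$-rich, where $\alpha>0$. Then
$M(x+2)\le8^{-j}|I|$ for all $j\ge1$ and $x\in I_j$.
\end{lem}

\begin{proof}
For $i\ge1$ let $c_i$ be the right endpoint of $I_i+1$. The piece $I_i$ is
$0$-rich, so~\eqref{eq_half} and (c) give
\[
M(y)\le M(y-1)/2\le(c_i-y)/2\le|I_i|/2\qquad\text{for }y\in I_i+1 .
\]
Consider the walk from $x+1$, and let $1\le i<j$. On leaving $I_{i+1}+1$, the
walk lands at most $|I_{i+1}|/2=|I_i|/4$ below $c_i$. A step from a point of
$I_i+1$ multiplies the distance to $c_i$ by at most $3/2$, so the next two terms
also lie in $I_i+1$. Thus the walk has at least three terms in each of
$I_{j-1}+1,\ldots,I_1+1$. Its last term $y$ in $I_1+1$ therefore has index at
least $3(j-1)$. By~\eqref{eq_walk} and~\eqref{eq_half},
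\[
M(x+2)\le8^{1-j}M(y+1)\le8^{1-j}|I_1|/4=8^{-j}|I| .\qedhere
\]
\end{proof}

So a walk through $I+2$ takes steps so short that it enters each piece very near
the right endpoint. This forces it to follow the computation of a Hardy function.

\begin{lem}\label{lem_hardy}
Let $I=[a,b)\subset[0,\infty)$ be $\alpha$-rich with $|I|\le1$. Let $k\ge1$ and
$s=\nm\alpha+k$. If $0<b-x\le2^{-s}|I|$, then $M(x+3)\le2^{-H_\alpha(k)}$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. If $\alpha=0$, then
$M(x+3)\le M(x)\le b-x\le2^{-k}$.

Let $\alpha>0$, and take $\alpha',k'$ from Lemma~\ref{lem_step}. Since
$\nm{\alpha'}<s$, the piece $I_s$ is $\alpha'$-rich. Its right endpoint
$c=b-2^{-s}|I|$ satisfies $c\le x$. By Lemma~\ref{lem_cube}, throughout
$[c,b)+2$ we have
\[
M\le8^{-s}|I|=2^{-2s}|I_s|\le2^{-\nm{\alpha'}-k'}|I_s| .
\]
Let $y+2$ be the first term below $c+2$ in the walk from $x+2$. Then
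$0<c-y\le2^{-\nm{\alpha'}-k'}|I_s|$. By~\eqref{eq_walk} and the induction
hypothesis for $I_s$,
\[
M(x+3)\le M(y+3)\le2^{-H_{\alpha'}(k')}=2^{-H_\alpha(k)}.\qedhere
\]
\end{proof}

\begin{cor}\label{cor_fast}
If $n\ge1$ and $x\ge n+5$, then $M(x)\le2^{-F_{\eps_0}(n)}$.
\end{cor}

\begin{proof}
Let $y+2$ be the first term below $n+4$ in the walk from $x-1$.
By~\eqref{eq_crude} we have $0<(n+2)-y\le4^{-(n+3)}$. So Lemma~\ref{lem_hardy}
applies to $y$, with $I=[n+1,n+2)$, $\alpha=\tau_{n+1}$, $k=n$, and $s=2n+2$.
Together with~\eqref{eq_walk} and~\eqref{eq_FH}, it gives
$M(x)\le M(y+3)\le2^{-F_{\eps_0}(n)}$.
\end{proof}

By Lemma~\ref{lem_fusible}, the gap following a fusible number $z$ has length at
most $M(z)$. Hence Corollary~\ref{cor_fast} proves Theorem~\ref{thm_fast}.

\section{Upper bound}\label{sec_upper}

Here we do not assume that $\ff$ is well-ordered. Note that a union of
well-ordered initial segments of $\ff$ is well-ordered, and its type is the
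supremum of their types.

\begin{lem}\label{lem_upper}
Let $x\ge0$. If $\ff_{<x}$ is well-ordered with type $\alpha$, then $\ff_{<x+1}$
is well-ordered with type at most $\omega^{\omega^{\alpha+1}}$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. Let
\[
t_0=\sup\bigl(\{0\}\cup\{a+1:a\in\ff_{<x}\}\bigr),\qquad t_{i+1}=x\fuse t_i .
\]
Since $t_0\le x+1$, the sequence $t_i$ is nondecreasing and tends to $x+1$. The
set $\ff_{<t_0}$ is the union of the sets $\ff_{<a+1}$ for $a\in\ff_{<x}$, and
each such $a$ has $\ord(a)+1\le\alpha$. By induction, $\ff_{<t_0}$ is
well-ordered with type at most $\omega^{\omega^\alpha}$.

We claim that $\ff_{<t_{i+1}}\subseteq(\ff_{<t_i})^*$. Take a nonzero
$z\in\ff\cap[t_i,t_{i+1})$, and write $z=a\fuse b$ with $a,b\in\ff$ and
$a\le b<a+1$. Then $a+1>z\ge t_0$, which forces $a\ge x$. Now
$a\fuse b<x\fuse t_i$ yields $a\le b<t_i$, proving the claim.

By Observation~\ref{obs_carruth}, every $\ff_{<t_i}$ is well-ordered with type
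less than $\omega^{\omega^{\alpha+1}}$. The union of these sets is $\ff_{<x+1}$.
\end{proof}

Starting from $\ff_{<0}=\emptyset$, we conclude that each $\ff_{<n}$ is
well-ordered with type less than $\eps_0$. So $\ff$ is well-ordered with type at
most $\eps_0$. With Lemma~\ref{lem_lower}, this proves Theorem~\ref{thm_eps0}.

\section{Results on Peano Arithmetic}\label{sec_PA}

\subsection{Background}

Rationals, representations, and finite computations are coded in arithmetic in the
usual way. We use the following theorem of Kreisel, Schwichtenberg, and Wainer;
see~\cite{BW} for a proof.

\begin{thm}\label{thm_BW}
If PA proves that a Turing machine halts on all inputs, then the function
$\N\to\N$ that it computes is eventually smaller than some $F_\alpha$ with
$\alpha<\eps_0$, and hence eventually smaller than $F_{\eps_0}$.
\end{thm}

It is a well-known remark, going back to Kreisel, that adding a true universal
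sentence to PA does not affect this bound. This saves us from analyzing $M$ inside
PA. Let $\pi$ be the sentence saying that, for rational $x\ge-1$, each inequality
in~\eqref{eq_half} holds whenever the calls to $M$ in it terminate. This sentence
is true, and a counterexample to it would be a finite, checkable object. The proof
of Lemma~\ref{lem_fusible} shows, within $\mathrm{PA}+\pi$, that $x+M(x)$ is
fusible whenever $x$ is rational and $M(x)$ terminates.

\subsection{Proof of Theorem~\ref{thm_PA}}

We show that statements (1)--(3) are unprovable even in $\mathrm{PA}+\pi$.

Statement (3) is true by Corollary~\ref{cor_rich}. Consider a machine that on
input $n$ computes the denominator of $M(n+5)$, while searching in parallel for a
counterexample to $\pi$ and returning $0$ if it finds one first. If
$\mathrm{PA}+\pi$ proved~(3), then PA would prove that this machine always halts.
But $\pi$ is true, so by Corollary~\ref{cor_fast} the output exceeds
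$F_{\eps_0}(n)$ for all $n\ge 1$. This contradicts Theorem~\ref{thm_BW}.

\begin{lem}\label{lem_diverge}
$\mathrm{PA}+\pi$ proves: If $x$ is rational and $M(x)$ does not terminate, then
$(x,x+2^{-k}]$ contains a fusible number for every $k\in\N$.
\end{lem}

\begin{proof}
We prove the claim for all $x<n$ by induction on $n$. The case $n=0$ is vacuous.
For each larger $n$ we use an inner induction on $k$, again for all $x<n$ at once.
For $k=0$ take $\lfloor x\rfloor+1$, so let $k\ge1$.

If $M(x-1)$ does not terminate, apply the outer hypothesis to $x-1$ and add~$1$.
Otherwise $p=x-1+M(x-1)$ is fusible, and $M$ does not terminate on
$y=x-M(x-1)<x$. The inner hypothesis gives a fusible $q\in(y,y+2^{1-k}]$, and
$q>y\ge p-1$ by $\pi$. Since $p\fuse y=x$, we have $p\fuse q\in(x,x+2^{-k}]$. If
$q<p+1$, this number is fusible. If not, then $x<p+1\le p\fuse q$, and we take
$p+1$.
\end{proof}

Statement (1) is true by Theorem~\ref{thm_eps0}. By Lemma~\ref{lem_diverge} it
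implies (3) in $\mathrm{PA}+\pi$, so it is unprovable.

We turn to (2). In a representation of height $h$, the two children of an internal
node at depth $d$ have values that are multiples of $\eta_d=2^{d+1-h}$. These
values therefore differ by at most $1-\eta_d$. Replacing a deepest leaf by
$0\fuse0$ raises one child of its depth-$d$ ancestor by $\eta_d/2$. So the result
is again a representation, and its value is larger by $2^{-h-1}$. A number with
representations of unbounded height would thus be approached from above by fusible
numbers, contrary to Theorem~\ref{thm_eps0}. Hence (2) is true.

\begin{lem}\label{lem_prune}
PA proves: If $n,k\in\N$ and $(n,n+2^{-k}]$ contains a fusible number, then $n$
has a representation of height at least $k-1$.
\end{lem}

\begin{proof}
Among the representations with value in this interval, take one with the fewest
nodes. Let $z$ be its value and $h\ge1$ its height. Since $z-n$ is a positive
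multiple of $2^{-h}$, we have $h\ge k$ and $z'=z-2^{-h}\ge n$.

Replace a deepest $0\fuse0$ by $0$. The new tree has value $z'$, and the new leaf
has depth $h-1$. At the depth-$d$ ancestor of this leaf, the child leading to it
has dropped by $\eta_d$. So the only possible defect is an ancestor whose children
have values $a$ and $a+1$, with the first one leading to the new leaf. Such a node
has value $a+1$. Working upward, we can repair these defects in either of two
ways without changing any value.

First, replace each defective node by its larger child. This gives a
representation of $z'$ with fewer nodes than the one we chose, so $z'=n$. Second,
replace each defective node by $(A\fuse A)\fuse(A\fuse A)$, where $A$ is its
smaller child. This gives a representation of $z'=n$ of height at least $h-1$.
\end{proof}

By Lemmas~\ref{lem_diverge} and~\ref{lem_prune}, statement (2) also implies (3) in
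$\mathrm{PA}+\pi$. This completes the proof of Theorem~\ref{thm_PA}.

\section{Discussion}

Richness gives one-sided information only. Unlike the recurrences of~\cite{ENX},
it does not yield exact values such as $M(3)$, and it says nothing about the
problem, raised there, of bounding $g(n)^{-1}$ from above.

Bufetov, Nivasch, and Pakhomov~\cite{BNP} found the order types produced by
$n$-ary versions of $\fuse$ and of $M$. It would be interesting to know whether
Lemma~\ref{lem_jump} has an analogue for their algorithms, and whether it leads to
corresponding bounds on the gaps.

\begin{thebibliography}{9}

\bibitem{BCW}
W.~Buchholz, A.~Cichon, and A.~Weiermann.
A uniform approach to fundamental sequences and hierarchies.
\emph{Mathematical Logic Quarterly}, 40:273--286, 1994.

\bibitem{BW}
W.~Buchholz and S.~Wainer.
Provably computable functions and the fast growing hierarchy.
In \emph{Logic and Combinatorics}, Contemporary Mathematics 65, pages 179--198.
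AMS, 1987.

\bibitem{BNP}
A.~I. Bufetov, G.~Nivasch, and F.~Pakhomov.
Generalized fusible numbers and their ordinals.
\emph{Annals of Pure and Applied Logic}, 175(1, Part A), 2024. arXiv:2205.11017.

\bibitem{Car}
P.~W. Carruth.
Arithmetic of ordinals with applications to the theory of ordered Abelian groups.
\emph{Bulletin of the AMS}, 48:262--271, 1942.

\bibitem{dJP}
D.~H.~J. de~Jongh and R.~Parikh.
Well-partial orderings and hierarchies.
\emph{Indagationes Mathematicae}, 39, 1977.

\bibitem{Eri}
J.~Erickson.
Fusible numbers. Presentation slides,
\texttt{https://www.mathpuzzle.com/fusible.pdf}.

\bibitem{ENX}
J.~Erickson, G.~Nivasch, and J.~Xu.
Fusible numbers and Peano Arithmetic.
\emph{Logical Methods in Computer Science}, 18(3):6:1--6:26, 2022.
arXiv:2003.14342.

\bibitem{Gen}
G.~Gentzen.
Beweisbarkeit und Unbeweisbarkeit von Anfangsf\"allen der transfiniten Induktion
in der reinen Zahlentheorie.
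\emph{Mathematische Annalen}, 119:140--161, 1943.

\bibitem{Xu}
J.~Xu.
Survey on fusible numbers. arXiv:1202.5614, 2012.

\end{thebibliography}

\end{document}
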